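\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Wc}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Affine stochastic Volterra equations with $L^1$-kernels:\\
existence and uniqueness by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Abi Jaber's weak existence and uniqueness theorem for
affine stochastic Volterra equations with $L^1$-kernels and jumps. Along each
path of a L\'evy process without negative jumps, monotone iteration produces a
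largest solution of a deterministic Volterra equation. This is a weak solution.
Every other weak solution lies below it and has the same mean, so the two
coincide. The proof needs no $L^2$-theory, tightness, Riccati equation or change
of measure. It also shows that the solution is a measurable function of the
L\'evy process.
\\[2ex]
\noindent\textbf{Keywords:} Stochastic Volterra equations, affine processes,
random time changes, completely positive kernels, rough volatility.
\\[2ex]
\noindent\textbf{MSC2020 Classification:} 60H20, 60G51, 45D05.
\end{abstract}

\section{Introduction}

We consider non-decreasing continuous solutions of
\begin{equation}\label{eq:sve}
X_t=G_0(t)+\int_0^tK(t-s)Z_s\,ds,\qquad t\ge0,
\end{equation}
where the kernel $K$ is only locally integrable and $Z$ is a semimartingale with
$Z_0=0$ and characteristics
\begin{equation}\label{eq:char}
\big(bX,\;cX,\;\nu(d\zeta)X\big)
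\end{equation}
relative to $\chi(\zeta)=\zeta$. Throughout, $b\in\R$, $c\ge0$, and $\nu$ is a
nonnegative measure on $\R_+$ with $\int\zeta^2\nu(d\zeta)<\infty$. The equation
describes the occupation time of super-Brownian motion at a point catalyst
\citep{DF94} and scaling limits of Hawkes processes \citep{JR20}. Its weak
well-posedness is the main theorem of \citet[Theorem~2.13]{AJ21}. Our purpose is
to prove that theorem, under its original hypotheses, by elementary means. Two
lines of earlier work are relevant.

\smallskip
$\bullet$ \textit{Approximation and duality.} \citet{AJ21} starts from the
existence theory for square-integrable kernels, pastes continuous solutions
between jump times, and passes to the limit with a stability theorem. For
uniqueness he solves a Riccati--Volterra equation, proves by a change of measure
that the associated exponential is a martingale, and obtains the
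Fourier--Laplace transform. Later constructions use inverse Gaussian schemes
\citep{AJA25}, Hawkes limits \citep{Xu24} or superprocesses \citep{Zit26}. For
continuous $X$ they concern the case $\nu=0$, and uniqueness in law again comes
from a Riccati--Volterra equation.

\smallskip
$\bullet$ \textit{Random time changes.} The characteristics \eqref{eq:char} are
those of a L\'evy process run with the clock $X$. When $K\equiv1$, this turns
\eqref{eq:sve} into a random ordinary differential equation of Lamperti type,
solved pathwise by \citet{CPU13} and, for the Heston model, by \citet{McC21}.
These works are the closest to ours in spirit. For Volterra kernels, the
Brownian time change is used by \citet{AJA25} for simulation, and by
\citet{AJAS26}, who prove weak existence and limit theorems for a nonlinear
version of the equation. For measure kernels with an atom at zero, where $X$
jumps, \citet{Zit26} characterizes $X$ as the unique solution of an equation
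driven by a given subordinator.

\smallskip
We follow the second line. Once the input is written as $G_0=K*\Theta$ and the
noise as $Z=\Lambda\circ X$, with $\Lambda$ a L\'evy process, \eqref{eq:sve}
becomes the deterministic equation $x=K*(\Theta+w\circ x)$ along the path
$w=\Lambda$. The proof then rests on two facts.
\begin{enumerate}
\item A c\`adl\`ag path without negative jumps is a decreasing limit of
Lipschitz functions. For Lipschitz $w$, the equation is the fixed point problem
of an order-preserving contraction. In the limit we get a largest solution,
which is non-decreasing. This gives existence.
\item The mean of a weak solution solves a linear equation, so all weak
solutions have the same mean. A solution that lies below the largest one and has
the same mean is equal to it. This gives uniqueness.
\end{enumerate}

The separate devices are classical. Positivity of the resolvents is due to
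\citet{CN81}. Lipschitz envelopes are used to build extremal solutions, for
instance, by \citet{LSM97}. Deducing equality from an ordering and equal means
is familiar from one-dimensional stochastic differential equations, see
\citet[Section~IX.3]{RY99}. To our knowledge they have not been combined for
\eqref{eq:sve} before. No result of \citet{AJ21} is used below. His transform
formula and stability theorem, which have other uses, are bypassed and are not
reproved here.

\medskip
\textbf{Notations} We write $(f*g)(t)=\int_0^tf(t-s)g(s)ds$, and
$(f*\mu)(t)=(\mu*f)(t)=\int_{[0,t]}f(t-s)\mu(ds)$ for a measure $\mu$. Thus
$1*f$ is the primitive of $f$. We set $\Delta_hf=f(h+\cdot)$. If $A$ is
right-continuous and of locally bounded variation, $dA$ is its Stieltjes measure
on $(0,\infty)$. Recall that the convolution of a locally integrable function
with a locally bounded one is continuous and vanishes at $0$.

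\medskip
\textbf{Outline} The results are stated in Section~\ref{S:main}.
Section~\ref{S:kernel} treats the kernel and the input, and Section~\ref{S:mean}
computes the mean. Existence is proved in Section~\ref{S:existence} and
uniqueness in Section~\ref{S:uniqueness}. Section~\ref{S:heston} specializes to
the fractional kernel.

\section{Main results}\label{S:main}

A \emph{weak solution} consists of a filtered probability space, a nonnegative,
non-decreasing, continuous adapted process $X$, and a semimartingale $Z$ with
$Z_0=0$ and characteristics \eqref{eq:char}, such that \eqref{eq:sve} holds
almost surely. \emph{Weak uniqueness} means that all weak solutions $X$ have the
same finite-dimensional distributions.

We use two conditions on a kernel $K\in L^1_{\rm loc}(\R_+,\R)$.
\begin{itemize}
\item[(A)] There is a nonnegative, locally finite measure $L$ on $\R_+$ with
$K*L=1$ a.e., such that $s\mapsto L([s,s+t])$ is non-increasing for each
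$t\ge0$. The measure $L$ is the resolvent of the first kind of $K$.
\item[(B)] $K$ is nonnegative, non-increasing and continuously differentiable on
$(0,\infty)$.
\end{itemize}
Under (A) and (B), the set $\Gc_K$ of admissible input curves of \citet{AJEE19}
consists of the continuous functions $g$ with $g(0)\ge0$ and
\begin{equation}\label{eq:admissible}
\Delta_hg-(\Delta_hK*L)(0)\,g-d(\Delta_hK*L)*g\ge0,\qquad h\ge0.
\end{equation}
The theorem to be proved is the following.

\begin{theorem}[{\citealp[Theorem~2.13]{AJ21}}]\label{T:main}
Suppose that $K\in L^1_{\rm loc}(\R_+,\R)$ and all the kernels $\Delta_{1/n}K$,
$n\ge1$, satisfy {\rm(A)} and {\rm(B)}. Let $G_0$ be a continuous function which
is the pointwise limit of $1*g_0^n$, where $g_0^n\in\Gc_{\Delta_{1/n}K}$. Then
\eqref{eq:sve} has a weak solution, and weak uniqueness holds.
\end{theorem}

We obtain it from a more precise statement. Call $\Lambda$ a
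\emph{$\Psi$-L\'evy process} if it is a c\`adl\`ag L\'evy process with
$\E[e^{iu\Lambda_y}]=e^{y\Psi(u)}$, where
\[
\Psi(u)=ibu-\frac c2u^2+\int_{\R_+}\big(e^{iu\zeta}-1-iu\zeta\big)\nu(d\zeta),
\qquad u\in\R.
\]
Let $\Wc$ be the set of c\`adl\`ag functions $w:\R_+\to\R$ without negative
jumps such that $w(0)=0$ and $\sup_yw(y)/(1+y)<\infty$. We give it the
$\sigma$-field generated by the evaluations. Almost all paths of $\Lambda$
belong to $\Wc$, because $\nu$ lives on $\R_+$ and $\Lambda_y/y\to b$.

\begin{theorem}\label{T:strong}
Let $K$ satisfy {\rm(A)}, and let $G_0=K*\Theta$ with $\Theta:\R_+\to\R_+$
non-decreasing. There is a measurable map $w\mapsto x^w$ from $\Wc$ to
$C(\R_+,\R_+)$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $\Lambda$ is a $\Psi$-L\'evy process, then $X=x^\Lambda$ and
$Z=\Lambda\circ X$ form a weak solution of \eqref{eq:sve}.
\item[\rm(ii)] If $(X,Z)$ is a weak solution and $T>0$, then an extension of the
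probability space carries a $\Psi$-L\'evy process $\Lambda$ such that
$X=x^\Lambda$ and $Z=\Lambda\circ X$ on $[0,T]$, almost surely.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are proved in Sections~\ref{S:existence}
and~\ref{S:uniqueness}.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:input} below, $G_0$ has the form required in
Theorem~\ref{T:strong}. Part (i) gives existence. Part (ii) determines the law
of $X$, and even that of $(X,Z)$, on every $[0,T]$.
\end{proof}

We will need the standard description of characteristics by exponential
martingales \citep[II.2.42 and II.2.48]{JS03}. Let $X$ be continuous, adapted
and non-decreasing, let $Z$ be c\`adl\`ag and adapted, and let $X_0=Z_0=0$. Then
$Z$ is a semimartingale with characteristics \eqref{eq:char} if and only if
\begin{equation}\label{eq:exp}
\exp\big(iuZ-\Psi(u)X\big)\ \text{ is a local martingale for every }u\in\R.
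\end{equation}
In that case $M=Z-bX$ is a locally square-integrable martingale with
\begin{equation}\label{eq:bracket}
\langle M\rangle=\kappa X,\qquad \kappa=c+\int_{\R_+}\zeta^2\nu(d\zeta),
\end{equation}
see \citet[II.2.29]{JS03}.

\section{Resolvents and input curves}\label{S:kernel}

For each $\lambda\in\R$ there is a unique $R_\lambda\in L^1_{\rm loc}$ with
$R_\lambda+\lambda K*R_\lambda=K$ \citep[Theorem~2.3.1]{GLS90}. The measures
$\delta_0+\lambda K$ and $\delta_0-\lambda R_\lambda$ are then convolution
inverses. Convolving $u+\lambda K*u=K*(f+\lambda u)$ with the latter shows that,
for locally bounded $u$ and $f$,
\begin{equation}\label{eq:shift}
u=K*f\quad\Longleftrightarrow\quad u=R_\lambda*(f+\lambda u).
\end{equation}
We shall use \eqref{eq:shift} with $\lambda$ large to make the equation
monotone, and with $\lambda=-b$ to remove the drift.

A measure $L$ as in (A) has no atom in $(0,\infty)$, as one sees by taking
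$t=0$. Hence $t\mapsto L([0,t])$ is continuous with non-increasing increments,
and so it is concave. In other words, $L(dt)=\beta\delta_0(dt)+\ell(t)dt$ with
$\beta\ge0$ and $\ell$ nonnegative and non-increasing. The next lemma goes back
to \citet{CN81}.

\begin{lemma}\label{L:positive}
If $K$ satisfies {\rm(A)}, then $R_\lambda\ge0$ a.e.\ for every $\lambda>0$.
\end{lemma}

\begin{proof}
It suffices to show that $u=R_\lambda*f\ge0$ for every nonnegative
$f\in C^1_c((0,\infty))$. Such a $u$ is $C^1$ and vanishes near $0$. By
\eqref{eq:shift}, $u=K*(f-\lambda u)$. Convolving with $L$ and differentiating
gives
\[
f(t)=\beta u'(t)+\int_0^t\ell(r)u'(t-r)\,dr+\lambda u(t).
\]
Suppose that $u$ has a negative minimum over some $[0,T]$, attained at $t$. Then
$u'(t)\le0$. The integral equals $\int_0^\infty(u(t)-u(t-a_z))\,dz\le0$, where
$a_z$ is the length of the interval $\{r\in(0,t):\ell(r)>z\}$. Hence
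$f(t)\le\lambda u(t)<0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:input}
Under the hypotheses of Theorem~\ref{T:main}, $G_0=K*\Theta$ for some
non-decreasing $\Theta:\R_+\to\R_+$.
\end{lemma}

\begin{proof}
Write $K_n=\Delta_{1/n}K$, let $L_n$ be its resolvent of the first kind, and set
$\Theta_n=L_n*g_0^n$. Then $\Theta_n$ is continuous, $\Theta_n(0)\ge0$, and
$K_n*\Theta_n=1*g_0^n$. Note also that $\int_0^hK_n>0$ for all $h>0$, since
$K_n$ is nonnegative, non-increasing and not a.e.\ zero.

Fix $h>0$ and put $A=\Delta_hK_n*L_n$. The primitive of $A(0)g_0^n+dA*g_0^n$ is
$A*g_0^n=\Delta_hK_n*\Theta_n$. So the left-hand side of \eqref{eq:admissible},
written for $(K_n,g_0^n)$, has a primitive equal, up to a constant, to
\[
(K_n*\Theta_n)(t+h)-(\Delta_hK_n*\Theta_n)(t)
=\int_0^hK_n(r)\,\Theta_n(t+h-r)\,dr.
\]
This expression is therefore non-decreasing in $t$. Dividing by $\int_0^hK_n$
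and letting $h\downarrow0$, we find that $\Theta_n$ is non-decreasing, hence
nonnegative.

Since $K_n\ge K_1$, we have
$\Theta_n(t)\int_0^1K_1\le(K_n*\Theta_n)(t+1)\to G_0(t+1)$. Thus the $\Theta_n$
are locally bounded, uniformly in $n$. By Helly's selection theorem, a
subsequence converges pointwise to a non-decreasing $\Theta\ge0$. As
$K_n\uparrow K$, dominated convergence gives $G_0=K*\Theta$.
\end{proof}

In Sections~\ref{S:mean}--\ref{S:uniqueness} we assume the hypotheses of
Theorem~\ref{T:strong}. Equation \eqref{eq:sve} then reads $X=K*(\Theta+Z)$, and
in particular $X_0=0$.

\section{The mean of a solution}\label{S:mean}

\begin{lemma}\label{L:mean}
Every weak solution satisfies $\E[X_t]=(R_{-b}*\Theta)(t)<\infty$ for all
$t\ge0$.
\end{lemma}

\begin{proof}
With $M=Z-bX$, identity \eqref{eq:shift} for $\lambda=-b$ gives
\begin{equation}\label{eq:nodrift}
X=R_{-b}*(\Theta+M).
\end{equation}
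Fix $T$ and $N$. Let $\sigma=\inf\{t:X_t\ge N\}\wedge T$, so that
$X_\sigma=X_T\wedge N$. Put $m=\E[X_\sigma]\le N$ and $r=\int_0^T|R_{-b}|$. By
\eqref{eq:nodrift}, Doob's inequality and \eqref{eq:bracket},
\[
m\le r\,\Theta(T)+r\,\E\Big[\sup_{s\le\sigma}|M_s|\Big]
\le r\,\Theta(T)+2r\sqrt{\kappa m}
\le r\,\Theta(T)+\frac m2+2r^2\kappa .
\]
This bounds $m$ independently of $N$, so $\E[X_T]<\infty$. By
\eqref{eq:bracket}, $M$ is a centered square-integrable martingale on $[0,T]$.
Taking expectations in \eqref{eq:nodrift} finishes the proof.
\end{proof}

\section{Existence}\label{S:existence}

\subsection{The largest solution along a path}

For $w\in\Wc$, consider the deterministic equation
\begin{equation}\label{eq:det}
x=K*(\Theta+w\circ x).
\end{equation}

\begin{lemma}\label{L:largest}
For each $w\in\Wc$, equation \eqref{eq:det} has a non-decreasing solution
$x^w\in C(\R_+,\R_+)$ with the following properties.
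\begin{itemize}
\item[\rm(i)] If $x\in C([0,T],\R_+)$ solves \eqref{eq:det} on $[0,T]$, then
$x\le x^w$ on $[0,T]$.
\item[\rm(ii)] The map $w\mapsto x^w(t)$ is measurable for each $t$.
\item[\rm(iii)] If $v,w\in\Wc$ agree on $[0,a]$, where $a>0$, then $x^v(t)<a$ if
and only if $x^w(t)<a$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1. Lipschitz envelopes.} Let $C=\sup_yw(y)/(1+y)$. For integers
$n>C$, define
\[
w_n(z)=\sup_{y\ge0}\big(w(y)-n|z-y|\big),\qquad z\ge0.
\]
These functions are finite and $n$-Lipschitz, and $w\le w_{n+1}\le w_n$. The
points $y$ with $|z-y|>\delta$ contribute at most $C(1+z)-(n-C)\delta$ to the
supremum. Moreover, $w$ is upper semicontinuous, since it has no negative jumps.
Hence $w_n\downarrow w$ pointwise. The function $\varphi_n(z)=w_n(z)+nz$ is
non-decreasing and $2n$-Lipschitz, and taking $y=0$ shows that it is
nonnegative.

\smallskip
\textit{Step 2. A monotone contraction.} Fix $T$ and define a map from
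$C([0,T],\R_+)$ to itself by
\[
\Phi_n(u)=R_n*(\Theta+\varphi_n\circ u).
\]
Since $R_n\ge0$ by Lemma~\ref{L:positive}, $\Phi_n$ preserves order. It also
maps non-decreasing functions to non-decreasing functions, because
$\Theta+\varphi_n\circ u$ is then nonnegative and non-decreasing. It is a
contraction for the norm $\sup_{t\le T}e^{-\gamma t}|u(t)|$ once $\gamma$ is so
large that $2n\int_0^Te^{-\gamma s}R_n(s)ds<1$. Its fixed point
$x_n=\lim_k\Phi_n^k(0)$ is therefore non-decreasing, and these fixed points are
consistent as $T$ varies. By \eqref{eq:shift},
\begin{equation}\label{eq:approx}
x_n=K*(\Theta+w_n\circ x_n).
\end{equation}

Now let $u\in C([0,T],\R_+)$ satisfy $u=K*(\Theta+f)$ for some bounded
$f\le w_n\circ u$. By \eqref{eq:shift}, $u=R_n*(\Theta+f+nu)\le\Phi_n(u)$.
Iterating gives $u\le\lim_k\Phi_n^k(u)=x_n$. This applies to $u=x_{n+1}$, and to
any solution $u=x$ of \eqref{eq:det} on $[0,T]$. Thus
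\begin{equation}\label{eq:order}
x_{n+1}\le x_n\qquad\text{and}\qquad x\le x_n.
\end{equation}

\textit{Step 3. The limit.} Set $x^w=\lim_nx_n$. It is nonnegative and
non-decreasing, and \eqref{eq:order} gives (i). For $n\ge m>C$,
\[
w(x_n(s))\le w_n(x_n(s))\le w_m(x_n(s)).
\]
As $n\to\infty$, the left side tends to $w(x^w(s))$ by right-continuity, and the
right side tends to $w_m(x^w(s))$. Letting $m\to\infty$, we conclude that
$w_n(x_n(s))\to w(x^w(s))$. The same inequalities bound these functions on
$[0,T]$, uniformly in $n$. By dominated convergence in \eqref{eq:approx}, $x^w$
solves \eqref{eq:det}. It is continuous, being the convolution of $K$ with a
locally bounded function.

The suprema defining $C$ and $w_n$ may be taken over rational $y$. From there,
$x^w(t)$ is obtained by compositions, integrals and limits of sequences, which
proves (ii).

For (iii), suppose that $x^w(t)<a\le x^v(t)$, and let $s\le t$ be the first time
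at which $x^v$ reaches $a$. On $[0,s]$, $x^v$ solves the equation for $w$. By
(i), $a=x^v(s)\le x^w(s)\le x^w(t)<a$, which is absurd. The roles of $v$ and $w$
are symmetric.
\end{proof}

\subsection{The stochastic equation}

\begin{proof}[Proof of Theorem~\ref{T:strong}{\rm(i)}]
Let $(\Hc_y)_{y\ge0}$ be the usual augmentation of the filtration of $\Lambda$.
Put $X=x^\Lambda$ and $Z=\Lambda\circ X$, so that \eqref{eq:sve} holds. By
Lemma~\ref{L:largest}(ii) and (iii),
\[
\{X_t<a\}=\big\{x^{\Lambda(\cdot\wedge a)}(t)<a\big\}\in\Hc_a,\qquad a>0.
\]
So each $X_t$ is an $(\Hc_y)$-stopping time. The filtration $\Fc_t=\Hc_{X_t}$ is
right-continuous, $X$ and $Z$ are adapted to it, and $Z$ is c\`adl\`ag.

Fix $u\in\R$ and consider the $(\Hc_y)$-martingale
$m(y)=\exp(iu\Lambda_y-\Psi(u)y)$. The $(\Fc_t)$-stopping times
$\sigma_N=\inf\{t:X_t\ge N\}$ increase to infinity, and optional stopping gives
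\[
m(X_{t\wedge\sigma_N})=m(X_t\wedge N)=\E\big[m(N)\,\big|\,\Fc_t\big].
\]
Hence \eqref{eq:exp} holds, and $Z$ has the characteristics \eqref{eq:char}.
\end{proof}

\section{Weak uniqueness}\label{S:uniqueness}

We first recover the L\'evy process from a solution. This is the usual
Dambis--Dubins--Schwarz argument, which works equally well with jumps; compare
\citet{Kal06}.

\begin{lemma}\label{L:timechange}
Let $(X,Z)$ be a weak solution and $T>0$. On an extension of the probability
space there is a $\Psi$-L\'evy process $\Lambda$ such that $Z=\Lambda\circ X$ on
$[0,T]$, almost surely.
\end{lemma}

\begin{proof}
Adjoin an independent $\Psi$-L\'evy process $\Lambda'$. For $t>T$, replace
$X_t$, $Z_t$ and $\Fc_t$ by $X_T+t-T$, $Z_T+\Lambda'_{t-T}$ and
$\Fc_T\vee\sigma(\Lambda'_s:s\le t-T)$, and pass to the usual augmentation. The
processes are unchanged on $[0,T]$, and \eqref{eq:exp} and \eqref{eq:bracket}
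still hold. The stopping times $\tau_y=\inf\{t:X_t>y\}$ are now bounded,
right-continuous in $y$, and satisfy $X_{\tau_y}=y$. Define the c\`adl\`ag
process $\Lambda_y=Z_{\tau_y}$.

For fixed $t$, let $\rho=\inf\{s>t:X_s>X_t\}=\tau_{X_t}$. This is a stopping
time, and $\langle M\rangle=\kappa X$ is constant on $[t,\rho]$. So $M$, and
therefore $Z=bX+M$, is almost surely constant there. Thus $Z_t=\Lambda_{X_t}$
almost surely. By right-continuity this holds for all $t$ simultaneously, and in
particular $\Lambda_0=0$.

The local martingale in \eqref{eq:exp} is bounded up to time $\tau_y$. Optional
stopping yields
\[
\E\big[e^{iu(\Lambda_y-\Lambda_z)}\,\big|\,\Fc_{\tau_z}\big]=e^{(y-z)\Psi(u)},
\qquad z\le y,\quad u\in\R.
\]
Hence $\Lambda$ is a $\Psi$-L\'evy process.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strong}{\rm(ii)}]
Take $\Lambda$ from Lemma~\ref{L:timechange}. Almost surely, $X$ solves
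\eqref{eq:det} on $[0,T]$ with $w=\Lambda$. Lemma~\ref{L:largest}(i) gives
\[
X_t\le x^\Lambda(t),\qquad t\le T.
\]
By Theorem~\ref{T:strong}(i), $x^\Lambda$ is also a weak solution, for its own
filtration. By Lemma~\ref{L:mean}, the two sides have the same finite mean. They
are therefore almost surely equal for each $t\le T$, and by continuity for all
$t\le T$ at once.
\end{proof}

\section{Application: the hyper-rough square-root process}\label{S:heston}

Let $K_H(t)=t^{H-1/2}/\Gamma(H+1/2)$ with $H\in(-1/2,1/2)$. Condition (A) holds
with $L(dt)=t^{-H-1/2}dt/\Gamma(1/2-H)$. Take $\nu=0$ and
$\Theta(t)=x_0L([0,t])+\theta t$, where $x_0,\theta\ge0$. With
$\Lambda_y=by+\sqrt c\,W_y$ for a Brownian motion $W$, the equation becomes
\begin{equation}\label{eq:heston}
X_t=x_0t+\int_0^tK_H(t-s)\big(\theta s+bX_s+\sqrt c\,W_{X_s}\big)\,ds .
\end{equation}
Its solution is the integrated variance of the rough ($H>0$) or hyper-rough
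($H\le0$) Heston model. Theorem~\ref{T:strong} constructs it as a measurable
function of $W$.

The solution is also pathwise unique. Let $W$ be a Brownian motion in some
filtration satisfying the usual conditions, and let $X$ be a continuous
non-decreasing solution of \eqref{eq:heston} made of stopping times of that
filtration. The last paragraph of the proof of Theorem~\ref{T:strong}(i) shows
that $(X,\Lambda\circ X)$ is a weak solution. The proof of
Theorem~\ref{T:strong}(ii) then gives $X=x^\Lambda$.

By contrast, \citet{Neu26} and \citet{Hub26} show that pathwise uniqueness fails
for the It\^o equation satisfied by the spot variance $V=dX/dt$ when
$0<H<1/2$. There is no conflict. Their two solutions share the Brownian motion
$B$ in the representation $W_{X_t}=\int_0^t\sqrt{V_s}\,dB_s$, whereas here it is
$W$ that is held fixed.

\end{document}
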